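\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\uh}{\underline{h}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\Large\bf The Kakinuma model for interfacial gravity waves:\\
unconditional justification and convergence\\ with respect to the order\\}
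\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duch\^ene and Iguchi justified the Kakinuma model of a fixed order $N$ as a shallow water approximation for interfacial gravity waves. They assumed that the full model has a uniformly bounded solution, and that the data satisfy a stability condition which becomes more restrictive as $N$ grows. We remove both assumptions for analytic data of arbitrary size, and we obtain bounds that do not depend on $N$. The full model and all the Kakinuma models have solutions on one time interval, independent of $N$, of the shallowness parameters $\delta_1,\delta_2\in(0,1]$, and of the ratios of the densities and of the depths. The error is at most $C\sum_{\ell=1,2}(\delta_\ell/(\delta_\ell+\kappa))^{4N+2}$, with $C,\kappa>0$ independent of all these quantities. In particular, the Kakinuma models converge exponentially fast to the full model as $N\to\infty$ at fixed shallowness. A lower bound shows that only the constants in this rate can be improved. The upper bound also holds for the Isobe--Kakinuma model for water waves.
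\end{abstract}

\section{Introduction}
Two homogeneous, incompressible and inviscid fluids in irrotational motion fill the part of $\R^{n+1}$ between a flat lid $z=h_1$ and a bottom $z=-h_2+b(x)$. Their densities are $\rho_1<\rho_2$, and they are separated by an interface $z=\zeta(x,t)$. We call this free boundary problem the full model. T.~Kakinuma \cite{Kak} derived a hierarchy of simpler systems by restricting Luke's variational principle to velocity potentials with a prescribed vertical structure. We use the polynomial potentials
\[
\Phi_1=\sum_{i=0}^N(h_1-z)^{2i}\phi_{1,i}(x,t),\qquad
\Phi_2=\sum_{i=0}^{N^*}(z+h_2-b(x))^{p_i}\phi_{2,i}(x,t)
\]
in the two cases studied by V.~Duch\^ene and T.~Iguchi \cite{DI2}:
\begin{enumerate}
\item[(H1)] $b\equiv0$, $N^*=N$ and $p_i=2i$;
\item[(H2)] $b$ is general, $N^*=2N$ and $p_i=i$.
\end{enumerate}
The resulting system is the Kakinuma model of order $N$. The shallowness parameters $\delta_\ell$ are the ratios of the depths $h_\ell$ to a typical wavelength.

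\paragraph{Comparison with earlier results on the model}
The Kakinuma model is well-posed in Sobolev spaces under a stability condition \cite{DI1}. The closest result to ours is \cite[Theorems 1.4 and 3.9]{DI2}, which bounds the difference between its solution and that of the full model by $C_N(\delta_1^{4N+2}+\delta_2^{4N+2})$. That theorem has four limitations.
\begin{enumerate}
\item[(a)] A solution of the full model, bounded uniformly in $\delta_1,\delta_2$, is assumed to exist. The full model is ill-posed in Sobolev spaces because of Kelvin--Helmholtz instabilities; see \cite{KL,Lan13}.
\item[(b)] The data must satisfy the stability condition. It bounds the velocity jump at the interface by a quantity whose coefficients tend to zero as $N\to\infty$.
\item[(c)] The constant $C_N$ and the time interval depend on $N$ in an unspecified way. The estimate therefore does not say whether a higher order gives a better approximation of a given flow.
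\item[(d)] The regime $\rho_1\ll\rho_2$, $h_1\ll h_2$ is excluded.
\end{enumerate}
For surface waves the corresponding hierarchy is the Isobe--Kakinuma model. It was justified by T.~Iguchi \cite{Ig1,Ig2}, again for fixed $N$. R.~Nemoto and T.~Iguchi \cite{NI} identified its dispersion relation with a Pad\'e approximant of the exact one, and V.~Duch\^ene \cite[Chapter D]{Du} discusses it among Galerkin approximations. We do not know of an earlier proof that the nonlinear solutions converge as $N\to\infty$, for one layer or for two.

\paragraph{Comparison with other results in analytic classes}
Local analytic solutions of the Kelvin--Helmholtz and Rayleigh--Taylor problems were constructed in \cite{SSBF,SS}. Shallow water limits in analytic classes go back to L.~V.~Ovsjannikov \cite{Ov76} and to T.~Kano and T.~Nishida \cite{KN}; for two-layer flows see \cite{Ov79,OM}. Thus analytic solvability of the full model is not in itself our contribution. What is new is the control of the whole hierarchy, uniformly in its order.

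\paragraph{Description of the results}
For analytic data we remove (a)--(d). In the following statements the data may be of any size, provided that both layers have positive depth.

\begin{theorem}[Uniform well-posedness]
The full model and the Kakinuma models of all orders have unique analytic solutions on a common time interval. This interval does not depend on $\delta_1,\delta_2\in(0,1]$ or on the ratios of the densities and of the depths.
\end{theorem}

\begin{theorem}[Full justification and convergence]
On this interval,
\[
|\zeta^N-\zeta^\infty|\le C\Bigl\{\Bigl(\frac{\delta_1}{\delta_1+\kappa}\Bigr)^{4N+2}+\Bigl(\frac{\delta_2}{\delta_2+\kappa}\Bigr)^{4N+2}\Bigr\},
\]
where $\zeta^N$ and $\zeta^\infty$ are the interfaces given by the model of order $N$ and by the full model. The constants $C,\kappa>0$ are independent of $N$ and of the parameters.
\end{theorem}

\begin{theorem}[Optimality]
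For a flat bottom and $\delta_1=\delta_2=\delta$, the largest error over the data considered is at least $(\kappa'\delta)^{4N+2}$, with $\kappa'>0$ independent of $N$ and $\delta$.
\end{theorem}

The precise versions are Theorems \ref{T1}, \ref{T2} and \ref{T3}. They concern analytic data. For a solution of the full model that is only known to have Sobolev regularity, the conditional theorem of \cite{DI2} remains the available result.

\paragraph{Structures used in the proofs}
After the layers are flattened, the Kakinuma model is a Galerkin approximation in the vertical variable. The Lax--Milgram theorem then gives bounds independent of $N$. These bounds lose several derivatives, so the abstract Cauchy--Kowalevski theorem does not apply to them. The key point, Lemma \ref{L.lin}, is that the \emph{linearized} equations lose exactly one derivative, uniformly in $N$. This holds in a norm built from the Galerkin dispersion relation, and in terms of Alinhac's good unknown \cite{Al}, used for water waves in \cite{Lan05}. The defect in the kinematic boundary condition produces extra terms, but it decays faster than any power of $N$ and so absorbs the constants in the inverse inequalities.

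We then use Newton's method, as in L.~Nirenberg's proof of the Cauchy--Kowalevski theorem \cite{Ni}. It tolerates any finite loss of derivatives in the quadratic remainder. We also borrow the weighted norm of W.~Walter \cite{Wa}, the use of translations as parameters (compare S.~Angenent \cite{An}), and an algebraic identity for the Bernoulli term from \cite{DI2}.

\paragraph{Outline}
Section \ref{S2} puts the equations in a normalized form, and Section \ref{S3} states the results. Section \ref{S4} contains the elliptic estimates, Section \ref{S5} the consistency estimate, and Section \ref{S6} the linearized equations. The solutions are constructed and compared in Section \ref{S7}. The lower bound is proved in Section \ref{S8}.

\paragraph{Notation}
Functions may be complex-valued. The product $a\cdot b$ and the pairing $\langle f,g\rangle=\int_{\R^n}fg\,dx$ are bilinear. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, $|D|=(-\Delta)^{1/2}$, and $\tau_yf=f(\cdot+y)$. A Fourier multiplier is denoted by its symbol. If $\nabla\phi\in L^2$, then $|D|\phi\in L^2$ is defined through the Riesz transforms of $\nabla\phi$, and $\||D|\phi\|=\|\nabla\phi\|$.

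Let $S_\sigma=\{y\in\C^n:|\im y|<\sigma\}$, and let $Y$ be a Banach space of functions on which translations are isometries. Then $Y_\sigma$ is the space of $f\in Y$ for which $y\mapsto\tau_yf$ extends to a bounded holomorphic map $S_\sigma\to Y$, with the supremum norm. For $Y=L^2$ this norm is
\[
\|f\|_\sigma=\sup_{y\in\R^n,\ |y|<\sigma}\|f(\cdot+iy)\|.
\]
Cauchy's inequality gives $\|\partial_jf\|_{Y_{\sigma-d}}\le d^{-1}\|f\|_{Y_\sigma}$. Constants, including those implicit in $\lesssim$, never depend on $N$ or on the physical parameters.

\section{The basic equations and the Kakinuma model}\label{S2}
\subsection{The dimensionless equations}
We use the scaling of \cite[Section 2.2]{DI2}. Its parameters are the relative densities $\ur_\ell>0$, the relative depths $\uh_\ell>0$, and $\delta>0$. They satisfy
\begin{equation}\label{param}
\ur_1+\ur_2=1,\qquad \frac{\ur_1}{\uh_1}+\frac{\ur_2}{\uh_2}=1,\qquad \delta_\ell=\uh_\ell\delta .
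\end{equation}
The layers are $\Omega_1=\{\zeta<z<\uh_1\}$ and $\Omega_2=\{-\uh_2+b<z<\zeta\}$. Their normalized depths are $H_1=1-\zeta/\uh_1$ and $H_2=1+(\zeta-b)/\uh_2$. Both models can be written as
\begin{gather}
\int_{\Omega_\ell}(\nabla\Phi_\ell\cdot\nabla\Psi+\delta^{-2}\partial_z\Phi_\ell\,\partial_z\Psi)\,dx\,dz
=(-1)^\ell\int_{\R^n}\partial_t\zeta\,\Psi|_{z=\zeta}\,dx\quad(\ell=1,2),\label{kin}\\
\sum_{\ell=1,2}(-1)^\ell\ur_\ell\Bigl(\partial_t\Phi_\ell+\frac12|\nabla\Phi_\ell|^2+\frac1{2\delta^2}(\partial_z\Phi_\ell)^2\Bigr)+\zeta=0\quad\text{on }z=\zeta.\label{ber}
\end{gather}
In the full model, which we label by $N=\infty$, the test function $\Psi$ is arbitrary. Then \eqref{kin} is Laplace's equation together with the kinematic boundary conditions.

In the Kakinuma model of order $N$, both $\Phi_\ell$ and $\Psi$ have the polynomial form of the introduction, with $\uh_\ell$ in place of $h_\ell$. Testing with each monomial turns \eqref{kin} into the first two groups of equations of the dimensionless Kakinuma model in \cite{DI2}, and \eqref{ber} is the last equation there.

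Let $\phi_\ell=\Phi_\ell|_{z=\zeta}$. The canonical variables of both models are $\zeta$ and $\phi=\ur_2\phi_2-\ur_1\phi_1$, and we prescribe
\begin{equation}\label{ic}
(\zeta,\phi)|_{t=0}=(\zeta_{(0)},\phi_{(0)}).
\end{equation}
The initial values of the $\phi_{\ell,i}$ are then those determined by the compatibility conditions, as in \cite[Proposition 3.4]{DI2}. An \emph{analytic solution} on $[0,T]$ is a real solution with finite kinetic energy, with $\inf H_\ell>0$, and with $(\zeta,\nabla\phi)\in C^1([0,T];L^2_\sigma)$ for some $\sigma>0$. We identify solutions whose potentials differ by $(\ur_2\mathcal C(t),\ur_1\mathcal C(t))$.

\subsection{Normalization of the two layers}
Put
\[
\eps=\min\{\uh_1,\uh_2\},\quad \eps_\ell=(-1)^\ell\frac{\eps}{\uh_\ell},\quad \theta_\ell=\frac{\ur_\ell}{\uh_\ell},\quad
\zeta=\eps\eta,\quad \phi=\eps\varphi,\quad \beta=\frac b{\uh_2},
\]
and $\beta_1=0$, $\beta_2=\beta$. From Section \ref{S4} on, the only properties of the parameters that we use are
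\begin{equation}\label{param2}
\theta_\ell\ge0,\qquad\theta_1+\theta_2=1,\qquad|\eps_\ell|\le1,\qquad0<\delta_\ell\le1 .
\end{equation}
In layer $\ell$ replace $z$ by $(-1)^\ell\uh_\ell z$ and $\Phi_\ell$ by $\eps_\ell\Phi_\ell$. The layer becomes $\{-1+\beta_\ell<z<h\}$ with $h=\eps_\ell\eta$, and its depth is $H_\ell=1+\eps_\ell\eta-\beta_\ell$. When we work in one layer we drop the index $\ell$. In particular, $\delta$ and $\beta$ then mean $\delta_\ell$ and $\beta_\ell$.

Flatten the layer by $z=-1+\beta+sH$, $0<s<1$. From now on $\nabla$ is taken at fixed $s$, $\partial_z=H^{-1}\partial_s$, and $f|_1$ means $f|_{s=1}$. Put $g=\nabla\beta+s\nabla H$ and $\nabla_\delta=(\nabla,\delta^{-1}\partial_s)$. The Dirichlet form becomes
\[
a(\Phi,\Psi)=\int_{\R^n}\!\int_0^1\mathcal P\nabla_\delta\Phi\cdot\nabla_\delta\Psi\,ds\,dx,\qquad
\mathcal P=\begin{pmatrix}H\,\mathrm{Id}&-\delta g\\-\delta g^{\mathrm T}&(1+\delta^2g\cdot g)/H\end{pmatrix}.
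\]
The velocity $W=(V,\omega)$ is given by $\omega=\delta^{-1}\partial_z\Phi$ and $V=\nabla\Phi-\delta g\omega$. Thus
\begin{equation}\label{VW}
\nabla_\delta\Phi=(V+\delta g\omega,\ H\omega),\qquad \mathcal P\nabla_\delta\Phi=(HV,\ \omega-\delta g\cdot V).
\end{equation}

Let $\cV$ be the space of $\Phi$, modulo constants, for which $\|\Phi\|_\cV=\|\nabla_\delta\Phi\|_{L^2(\R^n\times(0,1))}$ is finite. For finite $N$, let $\mathbf P_N$ be the space of polynomials in $s$ of degree at most $2N$. In layer 1, and in layer 2 under (H1), we keep only the even ones. We call this the \emph{even case}; in it $\beta_\ell=0$. Let $\mathbf P_\infty=H^1(0,1)$ and $\cV_N=\{\Phi\in\cV:\Phi(x,\cdot)\in\mathbf P_N\}$. These spaces do not depend on $\eta$.

We take as unknown $U=(\eta,v)$ with $v=|D|\varphi$, and we write $\partial_t\eta=q=|D|p$. Then \eqref{kin}--\eqref{ber} become
\begin{gather}
a_\ell(\Phi_\ell,\Psi)=\langle p,|D|\Psi|_1\rangle\quad\text{for all }\Psi\in\cV_{\ell,N},\qquad\Phi_\ell\in\cV_{\ell,N},\label{neu}\\
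\theta_1v_1+\theta_2v_2=v,\qquad v_\ell:=|D|\varphi_\ell,\qquad\varphi_\ell:=\Phi_\ell|_1,\label{con}\\
\partial_tU=F^N(U):=\Bigl(|D|p,\ -|D|\Bigl(\eta+\sum_\ell\theta_\ell\eps_\ell B_\ell\Bigr)\Bigr).\label{evo}
\end{gather}
Here, in each layer,
\[
u=V|_1,\qquad w=\partial_z\Phi|_1,\qquad B=\tfrac12(u\cdot u+\delta^{-2}w^2)-wq .
\]
Conversely, a solution of \eqref{neu}--\eqref{evo} gives one of \eqref{kin}--\eqref{ber}. Indeed, define $\varphi$ by integrating $\partial_t\varphi=-\eta-\sum\theta_\ell\eps_\ell B_\ell$, and choose the additive constants in $\Phi_\ell$ so that $\sum\theta_\ell\varphi_\ell=\varphi$.

We shall also use the defect in the kinematic boundary condition,
\[
\fr=\delta^{-2}w-u\cdot\nabla h-q .
\]
The chain rule gives $\nabla\varphi_\ell=u+w\nabla h$.

\section{Statements of the main results}\label{S3}
Throughout, we assume (H1) or (H2). The solution of order $N\in\{0,1,\dots,\infty\}$ carries the superscript $N$.

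\begin{theorem}\label{T1}
Let $n\ge1$ and $c,M,\sigma_0>0$. There are $T,\sigma,C>0$, depending only on these numbers, with the following property. Let the parameters satisfy \eqref{param} and $\delta_1,\delta_2\le1$. Let $\zeta_{(0)},\phi_{(0)},b$ be real, with $b$ holomorphic in $S_{\sigma_0}$, and suppose that
\begin{equation}\label{data}
\frac{\|\zeta_{(0)}\|_{\sigma_0}+\|\nabla\phi_{(0)}\|_{\sigma_0}}{\eps}+\frac1{\uh_2}\sup_{S_{\sigma_0}}|b|\le M,\qquad
H_1,H_2\ge c\ \text{ at }t=0 .
\end{equation}
Then for every $N\in\{0,1,\dots,\infty\}$ the problem \eqref{kin}--\eqref{ic} has a unique analytic solution on $[0,T]$. It satisfies $H_1,H_2\ge c/2$ and
\[
\|\zeta^N(t)\|_\sigma+\sum_{\ell=1,2}\uh_\ell\|\nabla\phi^N_\ell(t)\|_\sigma\le C\eps .
\]
\end{theorem}

\begin{theorem}\label{T2}
In Theorem \ref{T1} the constants can be chosen, together with a constant $\kappa=\kappa(n,c,M,\sigma_0)>0$, so that for all finite $N$ and $0\le t\le T$,
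\[
\|\zeta^N(t)-\zeta^\infty(t)\|_\sigma+\sum_{\ell=1,2}\uh_\ell\|\nabla\phi_\ell^N(t)-\nabla\phi_\ell^\infty(t)\|_\sigma\le C\eps\,\fe_N,
\]
where
\[
\fe_N=\sum_{\ell=1,2}\Bigl(\frac{\delta_\ell}{\delta_\ell+\kappa}\Bigr)^{4N+2}.
\]
\end{theorem}

\begin{remark}
The norm $\|\cdot\|_\sigma$ dominates every Sobolev norm. Moreover $\eps\le1$ and $\uh_\ell\ge(\ur_\ell\uh_\ell)^{1/2}$ by \eqref{param}. So the left-hand side dominates the quantity estimated in \cite[Theorem 3.9]{DI2}. That theorem assumes $\eps\ge\uh_{\min}>0$, in which case the factor $\eps^{-1}$ in \eqref{data} is harmless. In general this factor measures the amplitude against the thinner layer.

We have $\fe_N\le\kappa^{-4N-2}(\delta_1^{4N+2}+\delta_2^{4N+2})$, which is the shallow water rate of \cite{DI2}. We also have $\fe_N\le2(1+\kappa)^{-4N-2}$, which gives convergence as $N\to\infty$ with no smallness of $\delta_1,\delta_2$.
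\end{remark}

\begin{remark}
The proofs allow $\theta_1=0$, in which case layer 1 is omitted. With $\eps_2=1$, the system \eqref{neu}--\eqref{evo} is then the water wave problem for $N=\infty$, and the Isobe--Kakinuma model for finite $N$. Theorems \ref{T1} and \ref{T2} therefore hold for these equations as well.
\end{remark}

\begin{theorem}\label{T3}
Assume {\rm(H1)}, $\uh_1=\uh_2=1$ and $c\le1/2$. There is $\kappa'=\kappa'(n,c,M,\sigma_0)>0$ such that, for every finite $N$ and every $\delta\in(0,1]$, some data satisfying \eqref{data} give
\[
\sup_{0\le t\le T}\|\zeta^N(t)-\zeta^\infty(t)\|\ge(\kappa'\delta)^{4N+2}.
\]
\end{theorem}

\section{Elliptic estimates independent of the order}\label{S4}
\subsection{Regular maps}
We may assume $c\le1$. Fix $L\ge1$, and let $\mathcal K$ be the compact convex set of real triples $(H,g_0,g_1)$ with $c\le H\le L$ and $|g_0|,|g_1|\le L$. For $g=g_0+sg_1$, the matrix $\mathcal P$ is positive definite on $\mathcal K$, uniformly in $s,\delta\in[0,1]$. Hence we can fix $0<r_0\le\min\{c/2,1/8\}$ such that $\re(\mathcal P\xi\cdot\bar\xi)\gtrsim|\xi|^2$ for all complex triples within distance $r_0$ of $\mathcal K$.

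For an integer $k>n/2+1$, let $Z^k=H^k\times C_b^k\times H^k$. Under (H1) the middle factor is replaced by $\{0\}$. For $r<r_0$ and $R>0$, let $\cO^k(r,R)$ be the set of $\bm z=(\eta,\beta,f)\in Z^k$ such that
\[
\|\bm z\|_{Z^k}<R,\qquad \max_\ell\sup_x\operatorname{dist}\bigl((H_\ell,\nabla\beta_\ell,\nabla H_\ell)(x),\mathcal K\bigr)<r .
\]
This set is open, convex and translation invariant. The third component $f$ will be $p$ or $v$. On $\cO^k(r,R)$ the form $a$ is bounded and symmetric, and $\re a(\Phi,\bar\Phi)\gtrsim\|\Phi\|_\cV^2$.

Consider a map $G$ of $\bm z$, possibly depending on $N$ and on the parameters \eqref{param2}, with values in a space $Y$ of square integrable functions of $x$. These functions may take values in a Hilbert space. We call $G$ \emph{regular} if it commutes with translations and if, for some $k$, it is holomorphic and bounded on every $\cO^k(r,R)$. Neither $k$ nor the bounds may depend on $N$ or on the parameters.

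\begin{lemma}\label{L.reg}
Let $G$ be regular.
\begin{enumerate}
\item[\rm(i)] All differentials of $G$ are uniformly bounded on each $\cO^k(r,R)$, and each derivative $\partial_x^\alpha G$ is regular.
\item[\rm(ii)] Suppose that $\bm z\in Z^k_\sigma$ and $\tau_y\bm z\in\cO^k(r,R)$ for all $y\in S_\sigma$. Then $G(\bm z)\in Y_\sigma$, and $\tau_yG(\bm z)=G(\tau_y\bm z)$ for all $y\in S_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $\cO^k(r,R)$ is the center of a ball of fixed radius contained in $\cO^k((r+r_0)/2,R+1)$. Cauchy's inequalities therefore bound the differentials. If $\bm z\in Z^{k+|\alpha|+1}$, then $y\mapsto\tau_y\bm z$ is of class $C^{|\alpha|}$ from $\R^n$ to $Z^k$. Differentiating $\tau_yG(\bm z)=G(\tau_y\bm z)$ at $y=0$ expresses $\partial_x^\alpha G(\bm z)$ as a finite sum of terms $d^jG(\bm z)[\partial^{\alpha_1}\bm z,\dots,\partial^{\alpha_j}\bm z]$. This proves (i). For (ii), the map $y\mapsto G(\tau_y\bm z)$ is the required extension.
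\end{proof}

By (i), a regular map is bounded in any given Sobolev norm once $k$ is large. Hence products of regular scalar maps are regular, and a regular map may be substituted for the third argument of another. By (ii), a regular map that is linear in its third argument is bounded from $L^2_{\sigma}$ to $L^2_{\sigma-d}$ in that argument, provided that the translates of $(\eta,\beta,0)$ by $S_\sigma$ stay in $\cO^k(r,R)$.

\subsection{The problem in one layer}
For $\nu>0$ define
\begin{equation}\label{mu}
\frac1{\mu_N(\nu)}=\min\Bigl\{\int_0^1(|Q|^2+\nu^{-2}|Q'|^2)\,ds\ :\ Q\in\mathbf P_N,\ Q(1)=1\Bigr\}.
\end{equation}
In layer $\ell$ put $m_\ell(\xi)=\mu_N(\delta_\ell|\xi|)$. The dependence of $m_\ell$ on $N$ is not displayed.

\begin{lemma}\label{L.m}
We have $1\le m_\ell\le1+|\xi|$. The map $\Psi\mapsto m_\ell^{-1/2}|D|\Psi|_1$ is a contraction from $\cV_N$ onto $L^2$, and it has an isometric right inverse. For a fixed integer $k_0>n/2+1$,
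\begin{equation}\label{prod}
\|m_\ell^{\pm1/2}(f_1f_2)\|\lesssim\|f_1\|_{H^{k_0}}\|m_\ell^{\pm1/2}f_2\| .
\end{equation}
\end{lemma}

\begin{proof}
The choice $Q=1$ gives $\mu_N\ge1$. For $N=\infty$ the minimizer is $\cosh(\nu s)/\cosh\nu$, so $\mu_N\le\mu_\infty=\nu\coth\nu\le1+\nu$. The assertion on traces is \eqref{mu} applied at each frequency.

By \eqref{mu}, $\mu_N$ is nondecreasing and $\mu_N(\nu)/\nu^2$ is nonincreasing. Let $\nu>\nu'$. If $\nu'\ge1$, then $\mu_N(\nu)\le(\nu/\nu')^2\mu_N(\nu')$. If $\nu'<1$, then $\mu_N(\nu)\le2+\nu-\nu'$. In all cases we obtain
\[
m_\ell(\xi)\le2(1+|\xi-\xi'|)^2m_\ell(\xi'),
\]
and Young's inequality gives \eqref{prod}.
\end{proof}

By Lemma \ref{L.m}, the functional $\Psi\mapsto\langle p,|D|\Psi|_1\rangle$ on $\cV_N$ has norm $\|m_\ell^{1/2}p\|$. The Lax--Milgram theorem therefore gives a unique solution $\Phi^N$ of \eqref{neu}, and $\|\Phi^N\|_\cV\simeq\|m_\ell^{1/2}p\|$. It is holomorphic in $(\eta,\beta,p)$ because $\mathcal P$ is holomorphic, so $\nabla_\delta\Phi^N$ is regular. Put $\cM^N_\ell p=|D|\Phi^N|_1$. Testing \eqref{neu} with $\overline{\Phi^N}$ and using Lemma \ref{L.m}, we get
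\begin{equation}\label{coer}
\|m_\ell^{-1/2}\cM_\ell^Np\|\lesssim\|m_\ell^{1/2}p\|,\qquad
\re\langle\cM^N_\ell p,\bar p\rangle\gtrsim\|m_\ell^{1/2}p\|^2 .
\end{equation}
When $\eta=\beta=0$, the solution is the extension of least norm of its trace, and $\cM_\ell^N=m_\ell$.

\subsection{Approximation in the vertical variable}
For finite $N$ put
\[
E_N=\inf_{\Pi\in\cV_N}\ \sup_{0\le s\le1}\|\nabla_\delta(\Phi^\infty-\Pi)(\cdot,s)\| .
\]

\begin{lemma}\label{L.app}
\begin{enumerate}
\item[\rm(i)] The map $\nabla_\delta\Phi^\infty|_1$ is regular, and $\fr=0$ for $N=\infty$. For each $j$ there is $k$ such that $E_N\lesssim(N+1)^{-j}$ on every $\cO^k(r,R)$.
\item[\rm(ii)] Let $k$ be large and $d>0$. Suppose that $(\eta,\beta,0)\in Z^k_d$, and that its translates by $S_d$ lie in $\cO^k(r,R)$. Then
\[
E_N\le C\Bigl(\frac\delta{\delta+\kappa}\Bigr)^{2N+1}\|p\|_d ,
\]
with $C,\kappa>0$ independent of $N$, $p$ and the parameters.
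\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: vertical regularity.}
Let $W=(V,\omega)$ be the velocity of $\Phi^\infty$. By \eqref{VW}, the equation \eqref{neu} and the equality of mixed derivatives give
\begin{equation}\label{CR}
\partial_s\omega-\delta g\cdot\partial_sV=-\delta H\nabla\cdot V,\qquad
\partial_sV+\delta g\,\partial_s\omega=\delta H\nabla\omega .
\end{equation}
The matrix acting on $\partial_sW$ has determinant $1+\delta^2g\cdot g$. Its real part is at least $3/4$ whenever $|\im(\delta g)|\le1/2$. With $\varsigma=\delta s$ we can thus write
\begin{equation}\label{CR2}
\partial_\varsigma W=H\sum_{j=1}^nA_j(\delta\nabla\beta+\varsigma\nabla H)\,\partial_jW ,
\end{equation}
where the $A_j$ are rational matrices, without poles where the imaginary part of their argument is at most $1/2$.

All horizontal derivatives of $W$ are regular by Lemma \ref{L.reg}. By \eqref{CR2} and induction, so are all derivatives in $(x,s)$. In particular the traces are regular. Integration by parts in \eqref{neu} gives $\omega=\delta\nabla\beta\cdot V$ at $s=0$, and $\fr=0$.

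If $\beta=0$, then \eqref{CR} is invariant under $(V,\omega)(s)\mapsto(V,-\omega)(-s)$, and $\omega(0)=0$. In the even case we therefore extend $\Phi^\infty$ evenly to $I=[-1,1]$, and \eqref{CR2} holds on $I$. Otherwise we put $I=[0,1]$. For every $i$, the function $\nabla_\delta\Phi^\infty$ is uniformly bounded in $C^i(I;L^2)$ once $k$ is large.

Expand $\Phi^\infty=\sum_lc_l(x)T_l(s)$ in the Chebyshev polynomials of $I$. They satisfy $|T_l|\le1$ and $|T_l'|\le2l^2$. In the even case only even $l$ occur, so truncation at degree $2N$ always gives an element of $\cV_N$. Hence
\begin{equation}\label{cheb}
E_N\le\sum_{l>2N}\bigl(\|\nabla c_l\|+2l^2\|\delta^{-1}c_l\|\bigr).
\end{equation}
For $l\ge1$, $\nabla c_l$ and $\delta^{-1}c_l$ are the Chebyshev coefficients of $\nabla\Phi^\infty$ and of $\int_0^sH\omega\,ds'$. They are $O(l^{-i})$ in $L^2$ when these functions are bounded in $C^i(I;L^2)$. This proves (i).

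\emph{Step 2: holomorphic extension in $s$.}
Normalize $\|p\|_d=1$. By Step 1 and Lemma \ref{L.reg}(ii), $W$ is bounded in $C(I;L^2_{d/2})$. Fix $\varsigma_0\in\delta I$. For $|\varsigma-\varsigma_0|\le\kappa_1$, with $\kappa_1$ small, the coefficients of \eqref{CR2} are holomorphic and bounded for $x\in S_d$.

Iterate the integral form of \eqref{CR2} from $\varsigma_0$. In the $j$th term, use Cauchy's inequality $j$ times, each with the loss $d/(4j)$. This term is then bounded in $L^2_{d/4}$ by
\[
C\,\frac{(Cj|\varsigma-\varsigma_0|/d)^j}{j!}\le C\,\bigl(eC|\varsigma-\varsigma_0|/d\bigr)^j .
\]
The same bound holds for the remainder when $\varsigma\in\delta I$. After decreasing $\kappa_1$, the series converges for $|\varsigma-\varsigma_0|\le\kappa_1$ and extends $W$.

Since $\delta\le1$, the function $\nabla_\delta\Phi^\infty$ is thus holomorphic and bounded, with values in $L^2$, for $\operatorname{dist}(s,I)<\kappa_1$. By Bernstein's theorem the Chebyshev coefficients decay geometrically. So \eqref{cheb} gives
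\begin{equation}\label{E1}
E_N\le C\varrho^{2N+1}\qquad\text{for some }\varrho<1\text{ and all }\delta\le1 .
\end{equation}

\emph{Step 3: small $\delta$.}
For a complex parameter $\lambda$ with $|\lambda|\le\kappa_1$, solve
\[
\partial_\varsigma\tilde W=H\sum_jA_j(\lambda\nabla\beta+\varsigma\nabla H)\,\partial_j\tilde W,\qquad
\tilde W(0)=\bigl(V(0),\ \lambda\nabla\beta\cdot V(0)\bigr)
\]
by the same series. If $\kappa_1$ is small, $\tilde W$ is holomorphic and bounded in $L^2$ for $|\varsigma|,|\lambda|\le\kappa_1$. Write its last component as $\sum_j\omega_j(\lambda)\varsigma^j$. Then $\|\omega_j(\lambda)\|\le C\kappa_1^{-j}$. For $\lambda=0$, the symmetry of Step 1 and uniqueness show that this component is odd in $\varsigma$. Hence $\omega_{2N}(0)=0$, and Schwarz's lemma gives $\|\omega_{2N}(\lambda)\|\le C|\lambda|\kappa_1^{-2N-1}$.

Let $\delta\le\kappa_1/2$. Then $W$ is $\tilde W$ evaluated at $\lambda=\delta$, $\varsigma=\delta s$. Let $\Pi\in\cV_N$ be the Taylor polynomial of $\Phi^\infty$ of degree $2N$ at $s=0$. The function $\nabla\Phi^\infty=V+(\delta\nabla\beta+\varsigma\nabla H)\omega$ is holomorphic and bounded for $|\varsigma|\le\kappa_1$. Therefore $\|\nabla(\Phi^\infty-\Pi)\|\le C(\delta/\kappa_1)^{2N+1}$ for $0\le s\le1$. Moreover
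\[
\delta^{-1}\partial_s(\Phi^\infty-\Pi)=H\sum_{j\ge2N}\omega_j(\delta)(\delta s)^j
\]
obeys the same bound, thanks to the extra factor $\delta$ in $\omega_{2N}(\delta)$. Thus
\begin{equation}\label{E2}
E_N\le C(\delta/\kappa_1)^{2N+1}\qquad\text{for }\delta\le\kappa_1/2 .
\end{equation}
Choose $\kappa\le\kappa_1/2$ with $\kappa_1/(\kappa_1+2\kappa)\ge\varrho$. Then (ii) follows from \eqref{E2} if $\delta\le\kappa_1/2$, and from \eqref{E1} otherwise.
\end{proof}

For polynomials $Q$ of degree at most $2N$ we use the classical inequalities
\begin{equation}\label{inv}
\max_{[0,1]}|Q|\le(2N+1)\|Q\|_{L^2(0,1)},\qquad\max_{[0,1]}|Q'|\le8N^2\max_{[0,1]}|Q| .
\end{equation}
The first follows from the Legendre expansion, and the second is Markov's inequality.

\begin{lemma}\label{L.tr}
For finite $N$,
\begin{equation}\label{cea}
\|\Phi^\infty-\Phi^N\|_\cV\lesssim E_N,\qquad
\|\nabla_\delta(\Phi^\infty-\Phi^N)|_1\|+\|\delta\fr\|\lesssim(N+1)E_N .
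\end{equation}
For $N\le\infty$, the maps $u$, $\delta^{-1}w$, $\cM_\ell^Np$ and $B$ of $(\eta,\beta,p)$ are regular. For finite $N$, so are $(N+1)^3\delta\fr$ and $(N+1)^{-3}\delta^{-1}\partial_z^2\Phi^N|_1$.
\end{lemma}

\begin{proof}
We have $a(\Phi^\infty-\Phi^N,\Psi)=0$ for $\Psi\in\cV_N$. Coercivity then gives C\'ea's estimate
\[
\|\Phi^\infty-\Phi^N\|_\cV+\|\Phi^N-\Pi\|_\cV\lesssim\|\Phi^\infty-\Pi\|_\cV\qquad(\Pi\in\cV_N).
\]
Applying \eqref{inv} to $\nabla_\delta(\Phi^N-\Pi)$ gives the bound on the trace. Since $\fr$ vanishes for $N=\infty$,
\[
\delta\fr=\bigl(\omega^N-\omega^\infty-\delta\nabla h\cdot(V^N-V^\infty)\bigr)\big|_1 ,
\]
and \eqref{cea} follows. Lemma \ref{L.app}(i) with $j=4$ now shows that $\nabla_\delta\Phi^N|_1$ and $(N+1)^3\delta\fr$ are regular. Hence so are $u$, $\delta^{-1}w$, $\cM^N_\ell p$ and $B$. For the last map, apply \eqref{inv} to $\delta^{-1}\partial_s\Phi^N$.
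\end{proof}

\subsection{The problem in two layers}
Put
\[
m=\theta_1m_1+\theta_2m_2,\qquad\cM^N=\theta_1\cM_1^N+\theta_2\cM_2^N .
\]
By \eqref{coer} and the Cauchy--Schwarz inequality, the form $\langle\cM^Np,\bar p'\rangle$ is bounded and coercive for the norm $\|m^{1/2}p\|$. So \eqref{con} has a unique solution $p^N=(\cM^N)^{-1}v$, and
\[
\|p^N\|\le\|m^{1/2}p^N\|\lesssim\|m^{-1/2}v\|\le\|v\| .
\]
Thus $p^N$ is a regular map of $(\eta,\beta,v)$. By substitution, all the maps of Lemma \ref{L.tr} are regular maps of $(\eta,\beta,v)$. In particular, $F^N$ and $v_\ell^N=\cM_\ell^Np^N$ are regular for $N\le\infty$.

We now fix $k$ so large that Lemma \ref{L.app}(ii) applies, and that these finitely many maps are holomorphic and bounded with values in $H^{k_0+1}$. For a number $R$ chosen in Section \ref{S7}, put $\cO=\cO^k(r_0/2,R)$. The bottom $\beta$ is not varied from now on. We write $U\in\cO$ for $(\eta,\beta,v)\in\cO$, and a translation of $U$ is understood to act on $\beta$ too.

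\section{Consistency, uniformly in the order}\label{S5}
\begin{proposition}\label{P.con}
Let $0<\sigma'<\sigma$. There are $C,\kappa>0$ such that, if $(\eta,\beta,v)\in Z^k_\sigma$ and $\tau_yU\in\cO$ for all $y\in S_\sigma$, then for all finite $N$,
\[
\|F^N(U)-F^\infty(U)\|_{H^k_{\sigma'}}+\sum_\ell\|v_\ell^N(U)-v_\ell^\infty(U)\|_{\sigma'}\le C\fe_N .
\]
\end{proposition}

\begin{proof}
Each of the finitely many steps below uses up a small fixed part of $\sigma-\sigma'$. Write $\vartheta=\delta/(\delta+\kappa)$.

\emph{Step 1: one layer.} We claim that, for $0<3d<\sigma_1\le\sigma$,
\begin{equation}\label{MM}
\|(\cM_\ell^\infty-\cM_\ell^N)p\|_{\sigma_1-3d}\le C\vartheta^{4N+2}\|p\|_{\sigma_1}.
\end{equation}
Let $G=(\cM_\ell^\infty-\cM_\ell^N)p$, and fix $y\in S_{\sigma_1-d}$. Consider \eqref{neu} with the coefficients translated by $y$. Let $\Phi^N$ and $\tilde\Phi^N$ be its solutions for the data $\tau_yp$ and $\tilde p\in L^2_d$. Symmetry of $a$ and Galerkin orthogonality give
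\[
\langle\tilde p,\tau_yG\rangle=a(\tilde\Phi^\infty,\Phi^\infty-\Phi^N)=a(\tilde\Phi^\infty-\tilde\Phi^N,\Phi^\infty-\Phi^N).
\]
By \eqref{cea} and Lemma \ref{L.app}(ii), this is at most $C\vartheta^{4N+2}\|p\|_{\sigma_1}\|\tilde p\|_d$ in absolute value. Take $\tilde p=e^{-d|D|}f$ with $f\in L^2$, so that $\|\tilde p\|_d\le\|f\|$. By duality,
\[
\|e^{-d|D|}\tau_yG\|\le C\vartheta^{4N+2}\|p\|_{\sigma_1}\qquad(y\in S_{\sigma_1-d}).
\]
Choose finitely many unit vectors $e_j\in\R^n$ such that $\max_je_j\cdot\xi\ge|\xi|/2$ for all $\xi$. Then $\sum_je^{-d|\xi|}e^{2de_j\cdot\xi}\ge1$. Hence
\[
\|\tau_yG\|\le\sum_j\|e^{-d|D|}\tau_{y-2ide_j}G\|\qquad(y\in S_{\sigma_1-3d}),
\]
which proves \eqref{MM}.

\emph{Step 2: two layers.} Since $\cM^Np^N=v=\cM^\infty p^\infty$, we have
\begin{align*}
p^N-p^\infty&=(\cM^N)^{-1}(\cM^\infty-\cM^N)p^\infty,\\
v_\ell^N-v_\ell^\infty&=\cM_\ell^N(p^N-p^\infty)-(\cM_\ell^\infty-\cM_\ell^N)p^\infty .
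\end{align*}
The operators $(\cM^N)^{-1}$ and $\cM^N_\ell$ are regular and linear in their last argument. By \eqref{MM}, both differences are $O(\fe_N)$ on a slightly smaller strip.

\emph{Step 3: the Bernoulli term.} Substitute $u=\nabla\varphi_\ell-w\nabla h$ in $B$ and complete the square in $w$, as in \cite[Lemma 4.3]{DI2}:
\[
B=\frac12\nabla\varphi_\ell\cdot\nabla\varphi_\ell-\frac{\delta^2(q+\nabla h\cdot\nabla\varphi_\ell)^2-(\delta\fr)^2}{2(1+\delta^2\nabla h\cdot\nabla h)} .
\]
For $N=\infty$ we have $\fr=0$. For finite $N$, apply \eqref{cea} and Lemma \ref{L.app}(ii) to each translate, with $p=p^N$. This gives $\delta\fr=O((N+1)\vartheta^{2N+1})$ in $L^2$ on a smaller strip. By Cauchy's and Sobolev's inequalities, the same bound holds in $L^\infty$ on a strip that is smaller still. Together with Step 2, we obtain $B_\ell^N-B_\ell^\infty=O((N+1)^2\fe_N)$.

Finally, the derivatives in \eqref{evo} and in the $H^k$ norm are controlled by Cauchy's inequality. The factor $(N+1)^2$ is absorbed by halving $\kappa$, because
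\[
\frac{\delta+\kappa/2}{\delta+\kappa}\le\frac{1+\kappa/2}{1+\kappa}<1\qquad(\delta\le1).\qedhere
\]
\end{proof}

\section{Analysis of the linearized equations}\label{S6}
In this section $N$ is finite, and we omit it from the notation.

\subsection{Loss of one derivative}
Put $\bar w=\sum_\ell\theta_\ell\eps_\ell w_\ell$; the bar here denotes an average over the layers. For a variation $\dot U=(\dot\eta,\dot v)$, define the weighted good unknown
\[
\cT(U)\dot U=\bigl(m^{1/2}\dot\eta,\ m^{-1/2}(\dot v-|D|(\bar w\dot\eta))\bigr).
\]
This operator is triangular. Since $1\le m\le1+|\xi|$, for $U\in\cO$ we have
\begin{equation}\label{TT}
\|\cT\dot U\|\lesssim\|\dot U\|_{H^1},\qquad\|\cT^{-1}\Xi\|\lesssim\|\Xi\|_{H^1}.
\end{equation}
Dots denote differentials in the direction $\dot U$. By \eqref{evo},
\begin{equation}\label{BB}
\begin{gathered}
\cT(U)\,dF(U)\dot U=|D|\,\mathcal B(U)\dot U,\\
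\mathcal B(U)\dot U=\Bigl(m^{1/2}\dot p,\ -m^{-1/2}\Bigl(\dot\eta+\sum_\ell\theta_\ell\eps_\ell(\dot B_\ell+w_\ell\dot q)\Bigr)\Bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{L.lin}
Let $U\in\cO$ and let $\dot U$ be a variation. Suppose that $(\eta,\beta,v)\in Z^j$ and $\dot U\in H^j$ for all $j$. Then
\[
\|\mathcal B(U)\dot U\|\le C\|\cT(U)\dot U\|,
\]
where $C$ depends only on $n,c,L,R$.
\end{lemma}

\begin{proof}
Write $\cT\dot U=(\Xi_1,\Xi_2)$.

\emph{Step 1: variation of the elliptic problem.} In layer $\ell$, write $\Phi=\sum_if_i(x)Z^i$ with $Z=sH=z+1-\beta$. In the variable $Z$,
\[
a(\Phi,\Psi)=\int_{\R^n}\!\int_0^{H}\bigl(\nabla^{E}\Phi\cdot\nabla^{E}\Psi+\delta^{-2}\partial_Z\Phi\,\partial_Z\Psi\bigr)\,dZ\,dx ,
\]
where $\nabla^E\Phi=\sum_i(\nabla f_i)Z^i-\nabla\beta\,\partial_Z\Phi$. The integrand is a polynomial in $Z$, so this formula also holds for complex $H$. Put
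\[
\Phi_\ell^\sharp=\sum_i\dot f_iZ^i\in\cV_N,\qquad
\psi_\ell=\Phi_\ell^\sharp|_1=\dot\varphi_\ell-\eps_\ell w_\ell\dot\eta .
\]
By \eqref{con}, $\sum\theta_\ell|D|\psi_\ell=m^{1/2}\Xi_2$.

Differentiate \eqref{neu}, keeping the coefficients of $\Psi$ in powers of $Z$ fixed. With $\dot H=\dot h=\eps_\ell\dot\eta$, we get
\[
a(\Phi_\ell^\sharp,\Psi)+\bigl\langle\dot h,\ u\cdot\nabla^E\Psi|_1+\delta^{-2}w\,\partial_z\Psi|_1\bigr\rangle
=\langle\dot p,|D|\Psi|_1\rangle+\langle q,\dot h\,\partial_z\Psi|_1\rangle .
\]
Since $\nabla^E\Psi|_1=\nabla\Psi|_1-\nabla h\,\partial_z\Psi|_1$, this reads
\begin{equation}\label{var}
a(\Phi_\ell^\sharp,\Psi)=\langle\dot p,|D|\Psi|_1\rangle-\langle\dot h\,u,\nabla\Psi|_1\rangle-\langle\dot h,\fr\,\partial_z\Psi|_1\rangle .
\end{equation}
By \eqref{inv} and Lemma \ref{L.tr},
\begin{equation}\label{rr}
\|\fr\,\partial_z\Psi|_1\|\lesssim(N+1)\|\delta\fr\|_{L^\infty}\|\Psi\|_\cV\lesssim\|\Psi\|_\cV\qquad(\Psi\in\cV_N).
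\end{equation}
Together with Lemma \ref{L.m}, this bounds the last two terms of \eqref{var} by $C\|m_\ell^{1/2}\dot\eta\|\,\|\Psi\|_\cV$.

\emph{Step 2: energy estimate.} Let $X^2=\sum\theta_\ell\|\Phi_\ell^\sharp\|_\cV^2$. Taking the supremum over $\Psi$ in \eqref{var} gives
\[
\|m_\ell^{1/2}\dot p\|\lesssim\|\Phi^\sharp_\ell\|_\cV+\|m_\ell^{1/2}\dot\eta\| .
\]
Squaring and summing with the weights $\theta_\ell$, we get $\|m^{1/2}\dot p\|\lesssim X+\|\Xi_1\|$. Next take $\Psi=\overline{\Phi_\ell^\sharp}$ in \eqref{var} and sum with the same weights. This gives
\[
X^2\lesssim\|m^{1/2}\dot p\|\,\|\Xi_2\|+X\|\Xi_1\| .
\]
The two inequalities imply
\begin{equation}\label{en}
X+\|m^{1/2}\dot p\|\lesssim\|\Xi_1\|+\|\Xi_2\| .
\end{equation}

\emph{Step 3: the Bernoulli term.} From $u=\nabla\varphi_\ell-w\nabla h$ we get $\dot u=\nabla\psi_\ell+\dot h\nabla w-\dot w\nabla h$. Also $\dot w=\partial_z\Phi_\ell^\sharp|_1+\dot h\,\partial_z^2\Phi|_1$. Therefore
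\begin{align*}
\dot B+w\dot q&=u\cdot\nabla\psi_\ell+\dot h\,u\cdot\nabla w+\fr\,\dot w\\
&=u\cdot\nabla\psi_\ell+\fr\,\partial_z\Phi_\ell^\sharp|_1+\dot h\,\bigl(u\cdot\nabla w+\fr\,\partial_z^2\Phi|_1\bigr).
\end{align*}
The coefficient of $\dot h$ is bounded in $L^\infty$ by Lemma \ref{L.tr}, since the powers of $N+1$ and of $\delta$ cancel. By Lemma \ref{L.m} and \eqref{rr},
\[
\|m_\ell^{-1/2}(\dot B_\ell+w_\ell\dot q)\|\lesssim\|\Phi_\ell^\sharp\|_\cV+\|\dot\eta\| .
\]
Since $m\ge\theta_\ell m_\ell$, we have $\theta_\ell m^{-1/2}\le\theta_\ell^{1/2}m_\ell^{-1/2}$. So the second component of $\mathcal B\dot U$ is bounded by $C(X+\|\Xi_1\|)$, and \eqref{en} completes the proof.
\end{proof}

\subsection{Solvability on cones}
For $\gamma>0$ and $0<T\le1$, let
\[
\cD_a=\{(t,y)\in[0,T]\times\C^n:|\im y|+\gamma t<a\},\qquad
[f]_a=\sup_{\cD_a}\|\tau_yf(t)\|_{H^k}.
\]
A function on $\cD_a$ means a function $f$ for which $\tau_yf(t)$ is continuous in $(t,y)\in\cD_a$ and holomorphic in $y$. We call $U$ \emph{admissible} on $\cD_a$ if $\tau_yU(t)\in\cO$ there. We assume that $\beta\in(C_b^k)_a$.

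By Lemma \ref{L.reg}, the convexity of $\cO$ and Cauchy's inequality, if $U$ and $U+\dot U$ are admissible on $\cD_a$, then
\begin{equation}\label{quad}
[F(U+\dot U)-F(U)-dF(U)\dot U]_{a-d}\le Cd^{-k}[\dot U]_a^2 .
\end{equation}
Similarly, $[dF(U)\dot U]_{a-d}\le Cd^{-k}[\dot U]_a$ for any $\dot U$.

\begin{proposition}\label{P.lin}
Given $R'>0$, there are $\gamma,C,K>0$, independent of $T$, with the following property. Let $\gamma T<a\le1$, let $U$ be admissible on $\cD_a$ with $[\partial_tU]_a\le R'$, and let $[f]_a<\infty$. Then the problem
\[
\partial_t\dot U=dF(U)\dot U+f,\qquad\dot U(0)=0,
\]
has a unique solution such that $[\dot U]_{a'}<\infty$ for all $a'<a$. For $0<d<a-\gamma T$ it satisfies
\[
[\dot U]_{a-d}+[\partial_t\dot U]_{a-d}\le Cd^{-K}[f]_a .
\]
\end{proposition}

\begin{proof}
Put $\Xi=\cT(U)\dot U$. By \eqref{BB} the equation is equivalent to
\[
\partial_t\Xi=|D|\mathcal A\Xi+\cT f,\qquad
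\mathcal A\Xi=\mathcal B\cT^{-1}\Xi-\bigl(0,\ m^{-1/2}((\partial_t\bar w)\,m^{-1/2}\Xi_1)\bigr).
\]
By Lemma \ref{L.reg}(ii), the operator $\mathcal A$ maps functions on $\cD_a$ to functions on $\cD_a$, and it commutes with complex translations when $U$ is translated too. All translates in the open cone are smooth, so Lemma \ref{L.lin} applies to them. Also $\partial_t\bar w=d\bar w(U)\partial_tU$ is bounded in $L^\infty$ on $\cD_a$. Hence
\[
\|\tau_y(\mathcal A\Xi)(t)\|\le C_0\|\tau_y\Xi(t)\|\qquad\text{on }\cD_a,
\]
with $C_0$ independent of $\gamma$ and $T$.

Let $\varpi(t,y)=a-\gamma t-|\im y|$ and $\|\Xi\|_*=\sup_{\cD_a}\varpi\,\|\tau_y\Xi(t)\|$. Cauchy's inequality on discs of radius $\varpi/2$ gives
\[
\|\tau_y|D|\mathcal A\Xi(t)\|\le4\sqrt n\,C_0\,\varpi^{-2}\|\Xi\|_* .
\]
Since $\int_0^t\varpi(t',y)^{-2}dt'\le(\gamma\varpi(t,y))^{-1}$, the operator $\Xi\mapsto\int_0^t|D|\mathcal A\Xi\,dt'$ has norm at most $1/2$ for $\|\cdot\|_*$ when $\gamma=8\sqrt n\,C_0$. The Neumann series gives a unique solution with $\|\Xi\|_*<\infty$, and $\|\Xi\|_*\lesssim[f]_a$ by \eqref{TT}.

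The estimate of $\dot U$ follows from \eqref{TT} and Cauchy's inequality, and that of $\partial_t\dot U$ follows from the equation. Uniqueness in the stated class follows by applying the contraction on each smaller cone.
\end{proof}

\section{Construction and approximation of solutions; proof of Theorems \ref{T1} and \ref{T2}}\label{S7}
Let $U_{\rm in}=\eps^{-1}(\zeta_{(0)},|D|\phi_{(0)})$. By \eqref{data} and the inequalities of Cauchy and Sobolev, all derivatives of $U_{\rm in}$ and $\beta$ are bounded on $S_{\sigma_0/2}$ in terms of $n,M,\sigma_0$. We choose $L$ so that the real data take their values in $\mathcal K$. We then choose $R\ge2$ large, and $\sigma$ with $10\sigma\le\min\{1,\sigma_0/2\}$ so small that
\begin{equation}\label{stand}
\tau_yU_{\rm in}\in\cO^k(r_0/4,R-1)\qquad\text{for all }y\in S_{10\sigma}.
\end{equation}
There is $r_1>0$ such that the ball of radius $r_1$ in $H^k$ about each of these translates lies in $\cO$. Since $F^N$ is regular, we can fix $R'$ with $\|F^N(U_{\rm in})\|_{H^k_{9\sigma}}\le R'-1$ for all $N$. This determines $\gamma$ in Proposition \ref{P.lin}, and we require $\gamma T<\sigma$.

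Lemmas \ref{L.ex} and \ref{L.st} and the passage to the limit use only \eqref{stand}, so they also apply to complex data. We shall twice use the following elementary fact.
\begin{equation}\label{seq}
\text{If }x_{j+1}\le A2^{Kj}x_j^2,\text{ then }y_j=A2^{K(j+1)}x_j\text{ satisfies }y_{j+1}\le y_j^2 .
\end{equation}

\subsection{Existence and stability for finite order}
\begin{lemma}\label{L.ex}
If $T$ is small enough, then for every finite $N$ the system \eqref{evo} has a solution $U^N\in C^1([0,T];H^k_{6\sigma})$ with $U^N(0)=U_{\rm in}$ and
\[
[U^N-U_{\rm in}]_{7\sigma}\le CT<r_1,\qquad[\partial_tU^N]_{7\sigma}\le R' .
\]
The solution is real if the data are real.
\end{lemma}

\begin{proof}
Write $F=F^N$. Start from $U_0=U_{\rm in}+tF(U_{\rm in})$. Given $U_j$, put $f_j=F(U_j)-\partial_tU_j$ and $U_{j+1}=U_j+\dot U_j$, where
\[
\partial_t\dot U_j=dF(U_j)\dot U_j+f_j,\qquad\dot U_j(0)=0 .
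\]
Then $f_{j+1}=F(U_j+\dot U_j)-F(U_j)-dF(U_j)\dot U_j$.

Let $a_j=(7+2^{-j})\sigma$, $d_j=2^{-j-2}\sigma$ and $x_j=[f_j]_{a_j}$, so that $a_{j+1}=a_j-2d_j$. Since $f_0=F(U_0)-F(U_{\rm in})$, we have $x_0\le CT$. As long as the iterates are admissible and their time derivatives are bounded by $R'$, Proposition \ref{P.lin} and \eqref{quad} give
\[
[\dot U_j]_{a_j-d_j}+[\partial_t\dot U_j]_{a_j-d_j}\le A2^{Kj}x_j,\qquad x_{j+1}\le A2^{Kj}x_j^2 ,
\]
for suitable constants $A$ and $K$.

Take $T$ so small that $y_0\le1/2$ in \eqref{seq}. Then the sum of the corrections is at most $\sum_jy_0^{2^j}\le2y_0\le CT$. For small $T$ this keeps every iterate within $r_1/2$ of $U_{\rm in}$, and its time derivative below $R'$. The induction therefore continues for all $j$. The iterates and their time derivatives converge on $\cD_{7\sigma}$, and $f_j\to0$. The limit is the required solution, because $\gamma T<\sigma$. For real data every iterate is real.
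\end{proof}

\begin{lemma}\label{L.st}
There is $\epsilon_*\in(0,r_1)$ such that the following holds after decreasing $T$. Let $N$ be finite and $T'\le T$. Let $\tilde U\in C^1([0,T'];H^k_{5\sigma})$ satisfy $\tilde U(0)=U_{\rm in}$ and $\sup_t\|\tilde U-U_{\rm in}\|_{H^k_{5\sigma}}\le\epsilon_*$. Then
\[
\sup_{t\le T'}\|\tilde U-U^N\|_{H^k_{2\sigma}}\le C\mathfrak f,\qquad
\mathfrak f:=\sup_{t\le T'}\|\partial_t\tilde U-F^N(\tilde U)\|_{H^k_{5\sigma}} .
\]
\end{lemma}

\begin{proof}
Use cones of height $T'$, and put $x(a)=[\tilde U-U^N]_a$. The difference $\tilde U-U^N$ solves the equation linearized at $U^N$. Its source is the sum of the residual of $\tilde U$ and a quadratic remainder. By \eqref{quad} and Proposition \ref{P.lin}, for a suitable $K$,
\begin{equation}\label{xx}
x(a-2d)\le Cd^{-K}\bigl(x(a)^2+\mathfrak f\bigr)\qquad(3\sigma\le a-2d<a\le5\sigma).
\end{equation}
Let $x_j=x((4+2^{-j})\sigma)$. We distinguish two cases.

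If $x_j^2\le\mathfrak f$ for some $j$, then $x(4\sigma)^2\le\mathfrak f$. One application of \eqref{xx} gives $x(3\sigma)\le C\mathfrak f$.

Otherwise \eqref{xx} gives $x_{j+1}\le A2^{Kj}x_j^2$ for all $j$, with $A$ independent of $\epsilon_*$ and $T$. Choose $\epsilon_*$ with $A2^{K+1}\epsilon_*\le1/2$. Then choose $T$ so that $CT\le\epsilon_*$ in Lemma \ref{L.ex}. Now $x_0\le2\epsilon_*$, so \eqref{seq} gives $x_j\to0$. Hence $x(4\sigma)=0$.

In both cases $x(3\sigma)\le C\mathfrak f$, and $\cD_{3\sigma}$ contains $[0,T']\times S_{2\sigma}$.
\end{proof}

\subsection{Completion of the proofs}
Let $N<N'<\infty$. Proposition \ref{P.con}, with the radii $6\sigma$ and $5\sigma$, gives
\[
\|\partial_tU^{N'}-F^N(U^{N'})\|_{H^k_{5\sigma}}=\|(F^{N'}-F^N)(U^{N'})\|_{H^k_{5\sigma}}\le C(\fe_N+\fe_{N'})\le2C\fe_N .
\]
By Lemma \ref{L.st}, $(U^N)$ is a Cauchy sequence in $C([0,T];H^k_{2\sigma})$. Its limit $U^\infty$ satisfies
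\begin{equation}\label{final}
\sup_{t\le T}\|U^N-U^\infty\|_{H^k_{2\sigma}}\le C\fe_N .
\end{equation}
The limit stays within $\epsilon_*$ of $U_{\rm in}$, so its translates by $S_{2\sigma}$ lie in $\cO$. Write
\[
F^N(U^N)-F^\infty(U^\infty)=\bigl(F^N(U^N)-F^N(U^\infty)\bigr)+(F^N-F^\infty)(U^\infty).
\]
By Lemma \ref{L.reg}, \eqref{final} and Proposition \ref{P.con}, both terms are $O(\fe_N)$ in $H^k_\sigma$, after decreasing $\kappa$ if necessary. Hence $U^\infty\in C^1([0,T];H^k_\sigma)$ solves the full model. The same decomposition for $v_\ell$ gives
\[
\|v_\ell^N(U^N)-v_\ell^\infty(U^\infty)\|_\sigma\le C\fe_N .
\]

In the original variables, $\zeta=\eps\eta$ and $\uh_\ell\|\nabla\phi_\ell\|_\sigma=\eps\|v_\ell\|_\sigma$, and likewise for differences. This proves the estimate of Theorem \ref{T2}. The bounds of Theorem \ref{T1} follow from the regularity of $v_\ell^N$, and from the inequality $H_\ell\ge c-r_0\ge c/2$ for real elements of $\cO$. The potentials are regular functions of $U$, so they are also $C^1$ in time.

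It remains to prove uniqueness. Suppose that two analytic solutions of the same order $N$ agree up to a time $t_0<T$, and no further. Their common value at $t_0$ satisfies \eqref{data} with new constants $c,M,\sigma_0$. Repeat the construction from this value, with a radius smaller than the radii of both solutions. By continuity, both solutions satisfy the hypothesis of Lemma \ref{L.st} on a short interval after $t_0$.

If $N$ is finite, their residuals vanish, so both coincide with the constructed solution. If $N=\infty$, their residuals in the model of order $N'$ are $O(\fe_{N'})$ by Proposition \ref{P.con}, so both equal $\lim_{N'\to\infty}U^{N'}$. In either case they agree beyond $t_0$, which is a contradiction. Theorems \ref{T1} and \ref{T2} are proved. \qed

\section{Optimality of the rate; proof of Theorem \ref{T3}}\label{S8}
Here $\eps=1$, $\beta=0$, and $m_1=m_2=\mu_N(\delta|\xi|)$.

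\emph{Step 1: the dispersion relations.} Let $Q_*=\cosh(\nu s)/\cosh\nu$, and let $Q$ be the minimizer in \eqref{mu} for finite $N$. Since $Q_*$ is the minimizer for $N=\infty$, Pythagoras' theorem gives
\[
\mu_N^{-1}-\mu_\infty^{-1}\ge\nu^{-2}\int_0^1|Q'-Q_*'|^2ds=\frac1{2\nu^2}\int_{-1}^1|Q'-Q_*'|^2ds .
\]
Put $l=2N+1$, and let $L_l$ be the Legendre polynomial of degree $l$. It is orthogonal to $Q'$, and $\int_{-1}^1L_l^2\,ds=2/(2l+1)$. Rodrigues' formula and the bound $Q_*^{(l+1)}\ge\nu^{l+1}e^{-\nu}$ give
\[
\int_{-1}^1Q_*'L_l\,ds=\frac1{2^ll!}\int_{-1}^1Q_*^{(l+1)}(1-s^2)^l\,ds\ge\frac{2\nu^{l+1}e^{-\nu}}{(2l+1)!!}.
\]
Moreover $(2l+1)!!\le(4(N+1))^l$. For $\nu=\delta|\xi|$ and $N+1\le|\xi|\le N+2$, we conclude that
\begin{equation}\label{gap}
\mu_N^{-1}-\mu_\infty^{-1}\ge\frac{\nu^{2l}e^{-2\nu}}{((2l+1)!!)^2}\ge(\delta/4)^{4N+2}e^{-2(N+2)} .
\end{equation}

\emph{Step 2: the linear solutions.} Choose a real $\eta_*$ with Fourier support in $N+1\le|\xi|\le N+2$ and $\|\eta_*\|=c_1e^{-\sigma_0(N+2)}$. Then $\|\eta_*\|_{\sigma_0}\le c_1$. If $c_1$ is small, the data $(\lambda\eta_*,0)$ satisfy \eqref{stand} for all complex $|\lambda|\le1$, and they satisfy \eqref{data} for real $\lambda$.

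The linearization of \eqref{evo} at rest is $\partial_t\eta=|D|m^{-1}v$, $\partial_tv=-|D|\eta$. With the data $(\eta_*,0)$, its solution is $\hat\eta=\cos(t|\xi|m^{-1/2})\hat\eta_*$. Take $t_*=T/(N+2)$. On the support of $\hat\eta_*$ we have $T/2\le t_*|\xi|\le1$. The derivative of $\cos\sqrt x$ is at most $-1/3$ on $[0,1]$. By \eqref{gap}, the $L^2$ distance $\alpha$ between the linear interfaces of orders $N$ and $\infty$ at time $t_*$ satisfies
\[
\alpha\ge\frac{T^2}{12}\,(\delta/4)^{4N+2}e^{-2(N+2)}\|\eta_*\|\ge(\kappa_2\delta)^{4N+2},
\]
with $\kappa_2>0$ independent of $N$ and $\delta$.

\emph{Step 3: the nonlinear solutions.} Let $G(\lambda)=\eta^N(t_*)-\eta^\infty(t_*)\in L^2$ be the error for the data $(\lambda\eta_*,0)$. Each Newton iterate in Lemma \ref{L.ex} is holomorphic in $\lambda$, since it is given by a uniformly convergent Neumann series. The limits $j\to\infty$ and $N\to\infty$ are uniform in $\lambda$. So $G$ is holomorphic for $|\lambda|<1$.

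By \eqref{final}, $\|G\|\le\Lambda:=(\delta/\kappa_3)^{4N+2}$ for some $\kappa_3>0$ independent of $N$ and $\delta$. Clearly $G(0)=0$. Differentiating \eqref{evo} at $\lambda=0$ gives $\|G'(0)\|=\alpha$, and so $\alpha\le\Lambda$. Cauchy's inequalities give
\[
\|G(\lambda)\|\ge\alpha\lambda-2\Lambda\lambda^2\qquad(0\le\lambda\le1/2).
\]
For the real value $\lambda=\alpha/(4\Lambda)$ we obtain
\[
\|G(\lambda)\|\ge\frac{\alpha^2}{8\Lambda}\ge\frac18\,(\kappa_2^2\kappa_3\delta)^{4N+2}.
\]
This proves Theorem \ref{T3} with $\kappa'=\kappa_2^2\kappa_3/3$. \qed

\end{document}
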